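# Valid Hexahedral Meshing by Local Replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a mesh of the boundary of a polyhedron by convex quadrilaterals extends, without being subdivided, to a mesh of the interior by trilinear hexahedra with everywhere positive Jacobian. The known topological conditions turn out to be sufficient. In particular, a polyhedron homeomorphic to a ball has such a mesh exactly when its number of boundary quadrilaterals is even. Our construction turns local replacement steps on planar quadrilateral meshes into layers of hexahedra, and uses Tutte embeddings to make room for each step. It also converts any well-shaped mesh of tetrahedra and pyramids that meets the topological conditions into a hexahedral mesh with the same boundary, the same grading, and bounded distortion.

## 1 Introduction

In finite element simulations with hexahedral elements, the quadrilateral mesh on the boundary of a part is often fixed in advance, because it is shared with a neighboring part. The interior must then be filled without subdividing the boundary. Each element must also be *valid*: the trilinear map that defines it must have positive Jacobian determinant at every point. It is known exactly which boundaries can be filled by topological cubes. To our knowledge it has remained open, even for convex polyhedra, whether these boundaries can always be filled by valid elements.

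In this paper we show that they can. A boundary mesh of strictly convex quadrilaterals extends to a valid hexahedral mesh if and only if it has an even number of quadrilaterals and none of its odd-length cycles is null-homologous modulo 2 in the polyhedron (Theorem 5.3).

The method shares the idea of local replacement with Eppstein's diamond-kite meshes [7]. Those planar meshes are generated by a replacement step that changes only the inside of a polygon, can be repeated concentrically at smaller scales, and keeps the mesh a Tutte embedding. Global guarantees then follow from checking one step. We use replacement steps with time as a third dimension. Each replacement step becomes a slab of hexahedra, concentric repetition brings a patch into a standard shape, and Tutte embeddings move the vertices between steps.

The construction has several further consequences:

- Two convex quadrilateral meshes of the same quadrilateral, with face counts of equal parity, can serve as the top and bottom of a valid mesh of a prism.
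- Finitely many templates convert a well-shaped mesh of tetrahedra and pyramids into a hexahedral mesh of bounded distortion, with a bounded number of elements per cell.
- The templates tolerate a fixed amount of warping in the boundary quadrilaterals.

As is usual in finite element practice, the interior faces of our elements are bilinear and need not be flat. We do not settle the stricter version of the problem, in which every element must be a convex polyhedron.

### 1.1 Related work

Thurston [15] and Mitchell [12] proved that every quadrilateral mesh of a sphere with an even number of faces bounds a topological hexahedral mesh. Eppstein [6] showed that linearly many cubes suffice, and Erickson [8] found the exact condition for domains of any topology. Explicit constructions were given by Carbonera and Shepherd [4] and by Verhetsel, Pellerin, and Remacle [17]. None of these results guarantees vertex positions that make the elements valid. Valid meshes are known for particular inputs, such as Schneiders' pyramid [18, 20], while general template methods such as HEXHOOP [19] subdivide the boundary. The geometric question is raised in [1, 5, 6, 8], in some cases in its flat-faced form.

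Several of our ingredients are borrowed. The correspondence between flips of a quadrilateral mesh and attached cubes was studied by Funar [10] and by Bern, Eppstein, and Erickson [2], who proved a topological counterpart of our Theorem 4.4. Our ring step is the pillowing operation of Mitchell and Tautges [13]. Contraction of faces is a standard tool for quadrangulations [14], and Theorem 3.1 uses the morphing method of Floater and Gotsman [9]. Our reduction to convex cells follows the parity and homology arguments of [6, 8], and protects the boundary in the manner of Bing's extension lemma [3].

## 2 Hexahedral meshes

### 2.1 Validity

An *element* is a trilinear map $h$ from a cube to $\mathbb R^3$. It is *valid* if $\det Dh>0$ on the closed cube. Validity survives small motions of the eight vertices.

A *cubical complex* is a finite family of cubes, any two of which meet in a common square, edge, or vertex, or not at all. A *valid mesh* of a region is a homeomorphism from an oriented cubical complex onto the region that is a valid element on each cube.

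A *polyhedron* is a compact connected 3-manifold in $\mathbb R^3$ bounded by finitely many polygons. A *boundary mesh* divides its boundary face-to-face into flat, strictly convex quadrilaterals; adjacent quadrilaterals may be coplanar. Strict convexity is no restriction, since every flat face of a valid element has this property.

The following degree argument spares us from checking that elements do not overlap.

**Theorem 2.1.** *Let $X$ be an oriented cubical complex homeomorphic to a ball. If a continuous map $\varphi:X\to\mathbb R^3$ is a valid element on each cube and is one-to-one on $\partial X$, then it is a valid mesh of the region $R$ bounded by $\varphi(\partial X)$.*

*Proof.* Call a point generic if it is not in the image of a square of $X$. Because the Jacobians are positive, the number of preimages of a generic point equals the degree of $\varphi$ there. This is one inside $R$ and zero outside.

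Let $x$ be interior to $X$. The map is locally one-to-one on each cube, so $x$ has arbitrarily small ball neighborhoods $U$ with $\varphi(x)\notin\varphi(\partial U)$. The degree of $\varphi|_U$ is constant near $\varphi(x)$. It is positive, because $\varphi(U)$ contains generic points arbitrarily near $\varphi(x)$. Hence $\varphi$ is open on the interior of $X$.

Interior points therefore map into the interior of $R$, since otherwise a generic point outside $R$ would have a preimage. No two of them have the same image, since otherwise a generic point would have two preimages. The image is closed and dense in $R$, so $\varphi$ is a homeomorphism onto $R$. ∎

### 2.2 Replacement steps

A *quadrangulation* is a simple graph embedded in the sphere with every face bounded by a 4-cycle. It is bipartite and 2-connected. It is *proper* if any two faces meet in an edge, a vertex, or not at all. For plane graphs whose faces are simple cycles, this condition is equivalent to 3-connectivity. A *patch* is a union of faces bounded by a simple cycle.

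We use two kinds of replacement step.

- A *ring step* cuts the sphere along a simple cycle and inserts a ring of quadrilaterals, one for each edge of the cycle. It preserves properness: faces on the same side meet as before, and a ring face meets an old face as its edge of the cycle did.
- A *flip* replaces a patch isomorphic to part of the surface of a cube by the complementary part, provided that the graph remains simple. The *hexagonal flip* exchanges two adjacent faces with the other four. The *octagonal flip* acts on an octagon with vertices $1,\dots,8$ and exchanges the chords $14$ and $58$ with the chords $27$ and $36$.

### 2.3 Layers and blocks

A *layer* is the product of a proper quadrangulation with an interval. Layers over the same quadrangulation can be stacked directly. Between two layers whose quadrangulations differ by one step, we insert a *block*.

For a ring step, the block is the product of an interval with the patch on one side of the cycle. One end of the product is glued to the first layer, and the other end and the sides are glued to the second. For a flip, the block is a single cube, and we require the patch to be immediately surrounded by a ring.

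Every such stack is homeomorphic to the product of a sphere and an interval. It is also a cubical complex, because two of its cubes can meet only in one of the following sets:

- the intersection of two faces, or of a face and an edge, of a proper quadrangulation, possibly multiplied by an interval;
- the intersection of two faces of a single cube; or
- the edge along which a ring face meets the patch it surrounds.

## 3 Realization of replacement steps

Fix a strictly convex quadrilateral $D$ in the plane. In this section and the next, every quadrangulation has a distinguished outer face, which is identified with $D$ and is never replaced. A *drawing* is a straight-line embedding with boundary $D$ in which all inner faces are strictly convex. We also write $D$ for the quadrangulation with just one inner face.

A *slab* joining two drawings is a stack of layers and blocks over the inner faces, with valid elements, that begins and ends with a layer. Its bottom and top are the two drawings, placed in horizontal planes. Its sides are vertical walls over the edges of $D$, cut into rectangles by horizontal planes. Slabs may be stacked and turned upside down.

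If the vertices of a drawing are lifted to two sets of heights, the second greater at every vertex, then the *vertical layer* between them is valid. Its elements have the form
$$h(x,y,z)=\bigl(B(x,y),\,(1-z)g(x,y)+zg'(x,y)\bigr),$$
with $B,g,g'$ bilinear, so $\det Dh=(g'-g)\det DB$. The last factor is affine in $(x,y)$ and positive at the four corners.

### 3.1 Tutte embeddings

We use Tutte's theorem [16] in its weighted form [11]. Place the outer vertices of a 3-connected plane graph, in order, at the corners of a strictly convex polygon. Require each inner vertex to be a prescribed convex combination of its neighbors, with all weights positive. Then these equations have a unique solution, and it is an embedding with strictly convex faces. In particular, every proper quadrangulation has a drawing.

**Theorem 3.1.** *Any two drawings of the same proper quadrangulation are joined by a slab.*

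*Proof.* In a drawing, each inner vertex is interior to the convex hull of its neighbors, so the drawing solves Tutte's equations for some positive weights. Interpolating linearly between the two systems of weights gives a continuous path of drawings. Place the drawing at time $i/k$ at height $i$, for $i=0,\dots,k$, and join consecutive drawings by layers. When $k$ is large, compactness makes every element a small perturbation of a right prism, and hence valid. ∎

We may therefore write $M\sim M'$ when drawings of $M$ and $M'$ are joined by a slab, without specifying the drawings. This is an equivalence relation on the proper quadrangulations together with $D$.

### 3.2 Rings

**Theorem 3.2.** *If $M$ is proper or equal to $D$, and $M'$ is obtained from $M$ by a ring step, then $M\sim M'$.*

*Proof.* Draw $M$ at height 0, and let $A$ be the patch of inner faces bounded by the cycle. Make a copy of $A$ at height 1. In the copy, move each boundary edge inward by $\varepsilon$, parallel to itself, moving any vertex with a straight angle along the normal.

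For small $\varepsilon$, the block between $A$ and its copy consists of slightly perturbed right prisms, so it is valid. Seen from above, its sides are trapezoids. Together with the copy and the faces outside $A$, they form a drawing of $M'$. Vertical layers below and above complete the slab. ∎

### 3.3 Flips

A flip can be realized by one element when its patch has the right shape. We obtain that shape by repeating the ring step concentrically.

**Theorem 3.3.** *Let $M$ be proper, and let $M'$ be obtained by flipping a patch $A$ that is immediately surrounded by a ring. Then $M'$ is proper and $M\sim M'$.*

*Proof.* The new faces meet each other as faces of a cube do, and they meet no old faces except those of the ring, each in at most an edge. So $M'$ is proper.

We first choose a convex valid element $K$, with no vertical face, whose lower and upper faces form the two patches. Parametrize it by $[-1,1]^3$.

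- For the octagonal flip, use $(x,y,z)\mapsto((3+z)x,(3-z)y,z)$. Its outward normals are $(\pm1,0,-1)$, $(0,\pm1,1)$, and $(0,0,\pm1)$.
- For the hexagonal flip, use $(x,y,z)\mapsto((3-z)x,(3-z)y,z)$, rotated so that $(2,0,-1)$ points down. Before rotation, the only outward normals having positive inner product with this vector are $(0,0,-1)$ and $(1,0,1)$.

After a reflection if necessary, the lower faces of $K$ form $A$. Both patches project to convex subdivisions of one strictly convex polygon $H_1$.

Next, delete the interior of $A$ from $M$. The resulting face meets only ring faces, each in one edge, so the graph is still 3-connected. Tutte's theorem draws it with this face as a strictly convex polygon $H_0$. Translate so that both polygons contain the origin in their interiors. Interpolating the polar coordinates of their vertices gives a path of polygons $H_t$ in which every edge subtends an angle in $(0,\pi)$ at the origin.

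The ring between $H_t$ and $\frac12H_t$ consists of trapezoids. Thus, for large $k$, the polygons $2^{-i}H_{i/k}$ are nested and are separated by rings of strictly convex quadrilaterals. Filling the innermost polygon with the projection of either patch of $2^{-k}K$ gives drawings of $M$ and $M'$, each with $k$ additional rings.

Lift the vertices of the two patches onto $2^{-k}K$, leave all other vertices at height 0, and add vertical layers below and above. This joins the two drawings by a slab. Theorem 3.2 removes the additional rings. ∎

## 4 Reduction to a single quadrilateral

### 4.1 Improper quadrangulations

It is convenient to pass through quadrangulations that have no drawing. For any quadrangulation $Q$, let $\widehat Q$ be the result of a ring step along the boundary of each inner face. Each inner face of $\widehat Q$ meets the graph of $Q$ in at most one edge, and $Q$ is simple and bipartite, so $\widehat Q$ is proper.

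Write $Q\approx Q'$ when $\widehat Q\sim\widehat{Q'}$. By Theorem 3.2, this relation agrees with $\sim$ on proper quadrangulations and $D$.

**Theorem 4.1.** *If $Q'$ is obtained from $Q$ by a ring step or a flip, then $Q\approx Q'$.*

*Proof.* For a ring step, perform the same step in $\widehat Q$, and then a ring step in each new face. The result is $\widehat{Q'}$.

For a flip of a patch $A$, insert a ring in $\widehat Q$ along the boundary of $A$, and then remove the rings from the individual faces of $A$. The result is proper, because $A$ is part of a cube and is now surrounded by a ring. Do the same in $\widehat{Q'}$. The two results differ by a flip to which Theorem 3.3 applies, and Theorem 3.2 accounts for the other changes. ∎

### 4.2 Splits and doublets

A *split* along a path $uvw$ cuts the path open into a quadrilateral $uvwv'$, and adds inside it a vertex $x$ adjacent to $u$ and $w$.

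**Theorem 4.2.** *If $Q'$ is obtained from $Q$ by a split, then $Q\approx Q'$.*

*Proof.* By 2-connectivity, $uvw$ lies on a simple cycle. Perform a ring step along this cycle, and apply a hexagonal flip to the ring faces $uvv'u'$ and $vww'v'$. They are replaced by
$$uvwx,\qquad u'v'w'x',\qquad uxx'u',\qquad xww'x'.$$
The same quadrangulation is obtained from $Q'$ by a ring step along the cycle rerouted through $x$. ∎

A *doublet* is a new vertex inside an inner face, joined to two opposite corners. Adding one changes the parity of the number of faces. Let $Q^+$ denote $Q$ with a doublet added.

**Theorem 4.3.** *All choices of $Q^+$ are equivalent under $\approx$, and $(Q^+)^+\approx Q$.*

*Proof.* We show that a doublet can be rotated within its face, moved to another face, and cancelled against a second doublet.

- *Rotation.* Suppose the doublet lies in face $abcd$ and is joined to $a$ and $c$. Insert a ring along $abcd$, with outer cycle $a^*b^*c^*d^*$. Undo a split, deleting the doublet and merging $b$ with $d$ into a vertex $v$. Inside the outer cycle there is now a cross with arms $vaa^*$, $vb^*$, $vcc^*$, $vd^*$. The other choice of doublet leads instead to the cross with arms $va^*$, $vbb^*$, $vc^*$, $vdd^*$.

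  In both quadrangulations, perform a ring step along the cycle that follows the cross from $a^*$ to $c^*$ and returns through $b^*$. This turns the outer cycle into a hexagon. Perform a second ring step along the cycle that crosses the hexagon from $b^*$ to $d^*$, through the two copies of $v$, and returns along the side of the hexagon containing the copies of $a^*$. Both steps change the exterior in the same way in the two quadrangulations.

  The hexagon has become an octagon. It contains a ring, and within the ring a smaller octagon, formed by the four copies of $v$ and the two copies of each of the other two inner vertices. The smaller octagon has two chords, running in the direction $b^*d^*$ in the first case and $a^*c^*$ in the second. The results therefore differ by an octagonal flip.

- *Motion.* By ring steps we may replace $Q$ with $\widehat Q$, keeping the doublet in the central part of its face. So assume that $Q$ is proper. It suffices to consider adjacent inner faces $vupz$ and $vzqw$, whose union is a hexagon. We compare a doublet in the first face, joined to $u$ and $z$, with one in the second, joined to $w$ and $z$.

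  In each case, insert a ring around the hexagon, keeping the old names for the inner vertices. Split along $uvw$, and rotate the doublet created by the split so that it is joined to the two copies of $v$. Because of the ring, these copies are now the only common neighbors of $u$ and $w$. We may therefore undo a split, deleting that doublet and merging $u$ with $w$.

  In both cases the quadrilateral $upzq$ now contains exactly two vertices, each of degree two and joined to $u$ and $z$. The exteriors also agree.

- *Cancellation.* By the previous two cases, we may place the second doublet beside the first, with both joined to the corners $a$ and $c$ of a face $abcd$ of $Q$. The result is the split of $Q$ along $abc$. ∎

### 4.3 Parity

**Theorem 4.4.** *Two proper quadrangulations whose face counts have the same parity are joined by a slab. If $M$ is proper and has an odd number of inner faces, then $M\sim D$.*

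*Proof.* We prove the following for every quadrangulation $Q$, by induction on its number $n$ of inner faces:

- if $n$ is odd, then $Q\approx D$ and $Q^+\approx D^+$;
- if $n$ is even, then $Q\approx D^+$ and $Q^+\approx D$.

For $n=1$ there is nothing to prove. Otherwise, choose an inner face $abcd$. Suppose that $a,c$ have a common neighbor $y\notin\{b,d\}$ and that $b,d$ have a common neighbor $z\notin\{a,c\}$. Planarity then forces $y=z$, contradicting bipartiteness. So we may assume that $b$ and $d$ are the only common neighbors of $a$ and $c$.

Since $n>1$, no other face contains both $a$ and $c$. Merging them, and collapsing the face, therefore gives a quadrangulation $R$ with $n-1$ inner faces. Splitting $R$ along the collapsed path gives $Q$ with a doublet in $abcd$, so $Q^+\approx R$. The same split, performed with a doublet present in another inner face, shows that $(Q^+)^+\approx R^+$. Hence $Q\approx R^+$, and the induction hypothesis for $R$ completes the proof. ∎

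## 5 Meshing a polyhedron

### 5.1 Shells

A *surface* is a proper quadrangulation whose vertices are placed in $\mathbb R^3$, with its faces spanned bilinearly. A point $o$ *sees* a face if
$$\det(v-o,\;v_+-o,\;v_--o)>0$$
at each corner $v$, where $v_+$ and $v_-$ follow and precede $v$ in the counterclockwise order from outside. A flat, strictly convex face is seen by exactly the points on the inner side of its plane. A point sees a surface if it sees every face.

Write $\Sigma\to\Sigma'$ if a stack of layers and blocks with valid elements has outer boundary $\Sigma$ and has as its inner boundary a positively scaled translate of $\Sigma'$. This relation is transitive.

**Theorem 5.1.** *If $\Sigma_t$, for $0\le t\le1$, is a continuous family of surfaces all seen by one point, then $\Sigma_0\to\Sigma_1$.*

*Proof.* Take the point as origin. An element of the layer between $\frac12\Sigma_t$ and $\Sigma_t$ has the form $\frac12(1+z)B(x,y)$, with Jacobian
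$$\tfrac18(1+z)^2\det(B,B_x,B_y).$$
In the expression $\det(B-xB_x,B_x,B_y)$, only the last column depends on $x$. So this determinant is affine in $x$, and by symmetry it is affine in $y$. It is positive at the four corners, and hence everywhere.

By compactness, the layers between the successive surfaces $2^{-i}\Sigma_{i/k}$ are valid for large $k$. ∎

We also need a ring step on surfaces. Suppose that $o$ sees $\Sigma$, and that a patch $F$ of $\Sigma$ is a flat convex polygon with outward normal $\nu$ and interior point $y$. Form $\Sigma(\eta)$ by a ring step along $\partial F$, placing the inner copy of $F$ halfway between $F$ and $y+\eta\nu$.

The new faces of $\Sigma(0)$ lie in the plane of $F$ and are seen by $o$. Hence $o$ sees $\Sigma(\eta)$ whenever $|\eta|$ is small. For $\eta<0$, the frusta between the faces of $F$ and their copies form a valid block from $\Sigma$ to $\Sigma(\eta)$. Theorem 5.1 then lets us increase $\eta$ past zero. Thus $\Sigma\to\Sigma(\eta)$ for every sufficiently small $\eta>0$. We call this *raising a mound* on $F$ at $y$.

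### 5.2 Convex polyhedra

**Theorem 5.2.** *Every boundary mesh of a convex polyhedron with an even number of quadrilaterals extends to a valid mesh. Each element meets the boundary in one quadrilateral or not at all.*

*Proof.* The boundary mesh is a surface seen by any interior point $o$. We work inward by the following steps, rescaling after each. The first four gather all but five faces into one planar drawing.

1. Choose a facet $F$, a point $y$ interior to it, and a mesh edge $e$ on $\partial F$. Let $y_1$ be the point three quarters of the way from $y$ to the midpoint of $e$. It sees every face outside $F$.

   Push the mesh vertices at which $F$ has a straight angle slightly outward, within its plane, so that $F$ becomes strictly convex. If the motion is small, Theorem 5.1 applies with the point $o$. Also, $y_1$ still sees the faces outside $F$, and it remains interior to the trapezoid between $e$ and its half-size copy about $y$.

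2. Raise a mound on $F$ at $y$. Let $D$ be the side face of the mound over $e$, and let $y_2$ be the point of $D$ above $y_1$. If the mound is low enough, $y_2$ sees every face except $D$, and no vertex lies on the outer side of the plane of $D$. For the faces and vertices of the mound, this holds because the mound is convex and $D$ is a whole facet of it. For the others it holds by continuity.

3. Raise a mound $K$ on $D$ at $y_2$. This is a frustum with base $D$. Let $o'$ be the point halfway up $K$ directly above $y_2$. It sees the five exposed faces of $K$, and if $K$ is low enough it sees all the other faces too.

4. Slide every vertex that is not a vertex of $K$ toward $o'$, until it reaches the plane of $D$. This multiplies the corner determinants at $o'$ by positive factors, so Theorem 5.1 applies with the point $o'$.

The faces outside $K$ now form a proper quadrangulation $M$ placed in the plane of $D$, with boundary $D$. All its corners turn in the same direction through angles in $(0,\pi)$. Each inner vertex is therefore interior to the convex hull of its neighbors, and Tutte's theorem shows that this placement is a drawing.

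The ring in step 2 added an even number of faces, and $M$ omits only the face $D$. So $M$ has an odd number of inner faces. Theorem 4.4 gives a slab from $D$, at some height $-k$, to $M$ at height 0.

Choose positively oriented affine coordinates with origin $o'$ in which the base of $K$ lies in the plane $x_3=1$. Move the vertices of the slab by
$$(p,z)\longmapsto(1+\varepsilon z)(p,1).$$
When followed by the affine map $x_3\mapsto(x_3-1)/\varepsilon$, this motion tends to the identity as $\varepsilon\to0$. So the slab remains valid for small $\varepsilon>0$.

The walls of the slab now run between successive scaled copies of $\partial D$. Complete each of its layers by adding the frusta between the corresponding scaled copies of the other five faces of $K$. What remains is the frustum $(1-\varepsilon k)K$, which we fill with one valid element.

We have built a cubical complex homeomorphic to a ball, with valid elements and the prescribed boundary. Theorem 2.1 shows that it is a valid mesh. The last assertion holds because the construction begins with a layer. ∎

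### 5.3 Arbitrary polyhedra

Here a *cycle* is a set of edges that meets every vertex an even number of times, and homology has coefficients in $\mathbb Z_2$.

**Theorem 5.3.** *A boundary mesh $Q$ of a polyhedron $P$ extends to a valid mesh if and only if $Q$ has an even number of quadrilaterals and no cycle of $Q$ with an odd number of edges is null-homologous in $P$. If $P$ is homeomorphic to a ball, the first condition alone is necessary and sufficient.*

*Proof.* The conditions are necessary, as in [8]. Each cube has six faces and each interior face belongs to two cubes, so the number of boundary faces is even. The boundary of any set of squares has an even number of edges, so the same is true of every null-homologous cycle. When $P$ is a ball, $Q$ is bipartite and the second condition is automatic.

For sufficiency, we perform the following steps.

1. *Divide $P$ into convex cells without subdividing $Q$.* Erect a pyramid inside $P$ on each quadrilateral, low enough that the pyramids meet each other and $\partial P$ only along their bases. Along each edge $ab$ of $Q$, the two adjacent pyramids leave a wedge. Choose points $p_0,\dots,p_m$ across this wedge, on a small circle perpendicular to $ab$ about its midpoint. Take $p_0$ and $p_m$ on the two pyramids, with consecutive points at angles less than $\pi$. Add the tetrahedra $abp_{i-1}p_i$. For sufficiently small circles, these pieces do not overlap.

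   The closure of the rest of $P$ meets $\partial P$ only at vertices of $Q$. Triangulate it so that its intersection with each face of each piece is a subcomplex. Finally, triangulate each triangle $abp_i$ by coning its boundary, with whatever subdivision it has acquired, from an interior point.

   The cells are now convex, and their boundaries consist of quadrilaterals of $Q$ and triangles, which we call *walls*.

2. *Give every wall an even number of sides.* The cochain equal to 1 on all edges of $Q$ is a cocycle. By hypothesis, it vanishes on the kernel of $H_1(\partial P)\to H_1(P)$, so its class extends to $P$. After adding a coboundary, we obtain a cocycle on the cell decomposition that equals 1 on every edge of $Q$.

   Bisect the edges on which this cocycle is 0. Each wall had either zero or two edges of value 1, so it now has six or four sides.

3. *Mesh the walls.* In each wall, insert a ring of trapezoids between its boundary and a half-size copy. Push the straight-angled vertices of the copy slightly outward. If the copy has six sides, cut it in two along a long diagonal. This gives a mesh by strictly convex quadrilaterals that adds no vertex to the boundary of the wall.

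   Its parity can be changed by replacing one quadrilateral of the copy with a drawing of $\widehat{D^+}$, which has ten inner faces.

4. *Correct the parities.* Take a spanning tree of the graph in which two cells are adjacent when they share a wall. Working from the leaves to the root, choose the parity of the wall between each cell and its parent so that the cell has an even number of boundary quadrilaterals. The sum of these numbers over all cells has the parity of $|Q|$, so the root also has an even number.

5. *Fill each cell using Theorem 5.2.*

Elements in different cells meet only in intersections of their boundary quadrilaterals, and the bilinear maps agree there. The meshes of the cells therefore fit together into a valid mesh of $P$. ∎

## 6 Size and distortion

Theorem 5.3 gives no bound on the number of elements. However, its last four steps are themselves a local replacement, and they preserve the grading of any mesh to which they are applied.

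Say that a tetrahedron or quadrilateral pyramid of diameter $\delta$ has *aspect ratio at most $\rho$* if every four of its vertices, other than the base of a pyramid, span volume at least $\delta^3/\rho$. A *hybrid mesh* for $Q$ is a face-to-face mesh of $P$ by tetrahedra and pyramids in which the bases of the pyramids are exactly the quadrilaterals of $Q$.

**Theorem 6.1.** *For every $\rho$ there are constants $N$ and $\varepsilon>0$ with the following property. Suppose that $Q$ satisfies the conditions of Theorem 5.3 and has a hybrid mesh of aspect ratio at most $\rho$. Then $Q$ extends to a valid mesh with at most $N$ elements in each cell. In a cell of diameter $\delta$, every element $h:[0,1]^3\to\mathbb R^3$ satisfies*
$$\|Dh\|\le N\delta,\qquad \|(Dh)^{-1}\|\le N/\delta.$$
*The same holds when the faces of $Q$ are bilinear patches, provided that each cell is obtained from one of aspect ratio at most $\rho$ by moving its vertices at most $\varepsilon\delta$.*

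*Proof.* Apply steps 2–4 above to the hybrid mesh, taking all wall meshes to be affine images of finitely many fixed patterns. There are then finitely many possible patterns on the boundary of a cell. For each pattern, the cells of diameter 1 and aspect ratio at most $\rho$ form a compact family, up to translation.

Theorem 5.2 meshes each member of the family. If the vertices of that cell move slightly, even so as to warp its base, we move the boundary mesh with them and keep the interior mesh vertices fixed. The elements remain valid, with uniform bounds on $Dh$ and its inverse, and Theorem 2.1 shows that they still form a mesh.

Finitely many of these neighborhoods cover the compact family. They therefore also cover its $\varepsilon$-neighborhood for some $\varepsilon>0$. Rescaling gives the result. ∎

Every element has size comparable to that of its cell. So if the hybrid mesh follows a size function with a number of cells within a constant factor of optimal, the hexahedral mesh does too.

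## 7 Conclusions

We have shown that, for trilinear hexahedra and flat boundary quadrilaterals, validity imposes no obstruction beyond the known topological ones. Rings and two flips generate all the changes that are needed in a planar quadrilateral mesh, and each of these steps can be realized by a slab of valid elements. For well-shaped inputs, the resulting meshes have bounded distortion and retain the grading of a hybrid mesh.

Several questions remain. The main one is whether the elements can be made convex with flat faces; our proof relies on warping the faces when it moves vertices between steps. We also do not know whether strongly warped boundary quadrilaterals can always be accommodated, or whether the number of elements for a convex polyhedron can be bounded in terms of its number of quadrilaterals alone. Finally, the constants in Theorem 6.1 come from compactness and are likely to be large. Smaller templates would be needed before the construction could be used in practice.

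## References

1. M. Bern, D. Eppstein, et al. Emerging challenges in computational topology. arXiv:cs/9909001, 1999.
2. M. Bern, D. Eppstein, and J. Erickson. Flipping cubical meshes. *Engineering with Computers* 18, 2002.
3. R. H. Bing. *The Geometric Topology of 3-Manifolds.* American Mathematical Society, 1983.
4. C. D. Carbonera and J. F. Shepherd. A constructive approach to constrained hexahedral mesh generation. *Engineering with Computers* 26, 2010.
5. E. D. Demaine, J. S. B. Mitchell, and J. O'Rourke. *The Open Problems Project*, Problem 27: Hexahedral meshing.
6. D. Eppstein. Linear complexity hexahedral mesh generation. *Computational Geometry* 12, 1999.
7. D. Eppstein. Diamond-kite adaptive quadrilateral meshing. *Engineering with Computers* 30, 2014. arXiv:1207.5082.
8. J. Erickson. Efficiently hex-meshing things with topology. *Discrete & Computational Geometry* 52, 2014.
9. M. S. Floater and C. Gotsman. How to morph tilings injectively. *Journal of Computational and Applied Mathematics* 101, 1999.
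10. L. Funar. Cubulations, immersions, mappability and a problem of Habegger. *Annales Scientifiques de l'École Normale Supérieure* 32, 1999.
11. S. J. Gortler, C. Gotsman, and D. Thurston. Discrete one-forms on meshes and applications to 3D mesh parameterization. *Computer Aided Geometric Design* 23, 2006.
12. S. A. Mitchell. A characterization of the quadrilateral meshes of a surface which admit a compatible hexahedral mesh of the enclosed volume. *Proc. STACS*, 1996.
13. S. A. Mitchell and T. J. Tautges. Pillowing doublets: refining a mesh to ensure that faces share at most one edge. *Proc. 4th International Meshing Roundtable*, 1995.
14. A. Nakamoto. Diagonal transformations in quadrangulations of surfaces. *Journal of Graph Theory* 21, 1996.
15. W. P. Thurston. Hexahedral decomposition of polyhedra. Posting to sci.math, 1993.
16. W. T. Tutte. How to draw a graph. *Proceedings of the London Mathematical Society* 13, 1963.
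17. K. Verhetsel, J. Pellerin, and J.-F. Remacle. Finding hexahedrizations for small quadrangulations of the sphere. *ACM Transactions on Graphics* 38, 2019.
18. S. Xiang and J. Liu. A 36-element solution to Schneiders' pyramid hex-meshing problem and a parity-changing template for hex-mesh revision. Preprint, 2018.
19. S. Yamakawa and K. Shimada. HEXHOOP: modular templates for converting a hex-dominant mesh to an all-hex mesh. *Engineering with Computers* 18, 2002.
20. S. Yamakawa and K. Shimada. 88-element solution to Schneiders' pyramid hex-meshing problem. *International Journal for Numerical Methods in Biomedical Engineering* 26, 2010.
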